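\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}

\title{A short proof of the Lee-Huang-Yang upper bound \\ for hard spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof that the ground state energy density of a dilute gas of hard-sphere bosons is at most the Lee-Huang-Yang energy, up to an error that is smaller than the second order term by a power of the gas parameter. This theorem is due to Basti, Brooks, Cenatiempo, Olgiati and Schlein. Our trial state adds the particles one at a time, each with a normalized conditional wave function. Its energy is a sum of one-particle integrals, which we evaluate with a martingale decomposition and Gronwall's lemma.
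\end{abstract}

\section{Introduction}

For a Bose gas with density $\rho$ and scattering length $\fa$, the Lee-Huang-Yang formula \cite{LHY} gives the first two terms in the low density expansion of the ground state energy per unit volume,
\begin{equation}\label{eq:LHY}
e(\rho)=4\pi\fa\rho^2\Big[1+\frac{128}{15\sqrt\pi}(\rho\fa^3)^{1/2}+\dots\Big].
\end{equation}
The second term is explained by Bogoliubov's theory \cite{Bog}. It is produced by correlations at the healing length $(\rho\fa)^{-1/2}$, which is much larger than the distance between neighbouring particles.

The first term in \eqref{eq:LHY} was established by Dyson \cite{Dy} (upper bound) and by Lieb-Yngvason \cite{LY} (lower bound). The lower bound to second order is due to Fournais-Solovej \cite{FS1,FS2}, and \cite{FS2} includes hard spheres. For integrable potentials, under various additional assumptions, the upper bound to second order was proved by Yau-Yin \cite{YY}, simplified in \cite{BCS,BOS} and carried to third order in \cite{BOSS}.

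Hard spheres resisted longer. The bound of \cite{BCGOPS} has a correction of the right order, but not the right constant. The problem was solved by Basti, Brooks, Cenatiempo, Olgiati and Schlein \cite{BBCOS}, who then extended their method to general repulsive potentials of compact support \cite{BBCOS2}. They apply a Jastrow factor to a quasi-free state in Fock space, and they control the resulting state through a hierarchy of moment bounds for local numbers of particles and excitations. The purpose of this paper is to prove the theorem of \cite{BBCOS} by a much shorter argument.

Let $\Lambda=\bR^3/L\bZ^3$, and let $|x-y|$ be the distance on this torus. The ground state energy of $N$ hard spheres is
\[
E_N^{\rm hs}=\inf\sum_{j=1}^N\int_{\Lambda^N}|\nabla_{x_j}\psi|^2 ,
\]
where $\psi\in H^1(\Lambda^N)$ is normalized in $L^2$, is symmetric, and vanishes whenever $|x_i-x_j|\le\fa$ for some $i\ne j$. We write $e(\rho)$ for the limit of $E_N^{\rm hs}/L^3$ as $N,L\to\infty$ with $N/L^3=\rho$. This limit exists by \cite{R}; what we actually bound is the limit superior.

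\begin{theorem}\label{thm:main}
There are constants $C,\delta>0$ such that, whenever $\rho\fa^3$ is sufficiently small,
\begin{equation}\label{eq:main}
e(\rho)\le4\pi\fa\rho^2\Big[1+\frac{128}{15\sqrt\pi}(\rho\fa^3)^{1/2}+C(\rho\fa^3)^{1/2+\delta}\Big].
\end{equation}
\end{theorem}

\textbf{Remark.} This is \cite[Theorem 1.1]{BBCOS}. The proof below is self-contained and uses no result from that paper. It works with exactly $N$ particles on the full torus, so it needs no second quantization, no localization into smaller boxes and no equivalence of ensembles.

\medskip

Let us describe the idea. The natural trial state for hard spheres is a Jastrow product $\prod_{i<j}f(x_i-x_j)$ \cite{J}. Its norm is the partition function of a classical gas, and it is hard to control once the range of $1-f$ exceeds the healing length. We avoid this norm altogether. Like Dyson \cite{Dy}, we order the particles and let each one adapt to its predecessors. In addition, we normalize every factor separately:
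\begin{equation}\label{eq:idea}
\Psi(x_1,\dots,x_N)=\prod_{n=0}^{N-1}\varphi_n(x_{n+1};x_1,\dots,x_n),\qquad\int_\Lambda\varphi_n(x;x_1,\dots,x_n)^2\,dx=1 .
\end{equation}
Then $\|\Psi\|=1$, and all cross terms between different factors in the kinetic energy vanish exactly.

Up to a truncation and the normalization, we take
\[
\varphi_n(x)=\big(1+\phi_n(x)\big)\prod_{j\le n}f(x-x_j),\qquad\phi_n(x)=\sum_{j\le n}w_n(x-x_j).
\]
Here $f$ enforces the hard core and equals $1$ beyond a distance $\ell$, while the small kernel $w_n$ carries the correlations at larger distances. It is essential that $w_n$ depends on $n$. We choose it so that, in the linear approximation $L^3\varphi_n^2\approx1+2\phi_n$, all pairs of particles have the same correlation function, namely the one predicted by Bogoliubov. In this approximation $\phi_n(x)$ turns out to be a martingale in $n$. In units where $\fa=1$, and with $\ell=\rho^{-1/5}$, we will show that the martingale part of $\phi_n$ has size $\ell^{-1}$ and that the remaining drift has size $\ell^{-2}$. The energy is then computed with a relative error $\ell^{-3}=\rho^{3/5}$, which is smaller than the Lee-Huang-Yang correction $\rho^{1/2}$.

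Several ingredients are borrowed. The combination of a Jastrow factor at short distances with Bogoliubov correlations at large distances comes from \cite{BCOPS,BBCOS}. A truncated scattering solution was used in \cite{FGJMO} to replace a hard core by a soft shell in an upper bound. Conditional amplitudes go back to \cite{Hu}, and products like \eqref{eq:idea} are used in numerical work under the name of autoregressive states \cite{SLWCS}. The vanishing of the cross terms is the chain rule for Fisher information; see \cite{Z}. The kernels $w_n$ solve the Ornstein-Zernike equation \cite{OZ}, and the energy that we obtain is familiar from the Jastrow-Feenberg approach \cite{Fe}. Splitting a process into a martingale and a drift, and then applying Gronwall's lemma, is a standard technique; see \cite{DN}. What appears to be new is the use of \eqref{eq:idea}, with these kernels, to obtain a rigorous second order bound.

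Section \ref{sec:trial} defines the trial state and states two propositions, on its correlations and on its energy. Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}. The two propositions are proved in Sections \ref{sec:apri} and \ref{sec:energy}, and the bounds on the kernels are checked in Appendix \ref{app}.

\section{The Trial State}\label{sec:trial}

By scaling we may take $\fa=1$. Let $V=L^3$, so that $N=\rho V$. For a function $h$ on $\Lambda$ and $k\in\Lambda^*=2\pi\bZ^3/L$, we write
\[
\av{h}=\frac1V\int_\Lambda h(x)\,dx,\qquad\wh h(k)=\int_\Lambda h(x)e^{-\mathrm{i}k\cdot x}dx .
\]
Norms $\|\cdot\|_p$ and convolutions refer to the Lebesgue measure $dx$. We introduce a parameter $K\ge2$, which will eventually be a small power of $1/\rho$, and we set
\[
\ell=\rho^{-1/5},\qquad\bar\rho=\frac{\rho}{1-1/K},\qquad m=\sqrt{16\pi\bar\rho}\,.
\]
The letter $C$ stands for numerical constants, which in particular do not depend on $K$. The notations
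\[
A\lesssim B\quad\text{and}\quad A=O(B)\qquad\text{both mean}\qquad|A|\le CK^CB .
\]
Throughout, $\rho$ is smaller than a numerical constant, and $L$ is sufficiently large depending on $\rho$ and $K$. All estimates are uniform in the particle indices and in the points of $\Lambda$.

At short distances we use the truncated scattering solution
\[
f(x)=\min\Big\{1,\frac{(1-1/|x|)_+}{1-1/\ell}\Big\},\qquad\chi=1-f^2 .
\]
Both $\chi$ and $\nabla f$ are supported in $B_\ell=\{|x|\le\ell\}$, and $0\le\chi(x)\le2/|x|$. Direct integration gives
\begin{equation}\label{eq:f}
\|\chi\|_1\le C\ell^2,\qquad\|\chi\|_2^2\le C\ell,\qquad\|\nabla f\|_1=4\pi\ell,\qquad\|\nabla f\|_2^2=\gamma:=\frac{4\pi}{1-1/\ell}.
\end{equation}
Let $\sigma$ be the uniform probability measure on the sphere $|x|=\ell$, so that $\wh\sigma(k)=\sin(\ell|k|)/(\ell|k|)$. Since $f$ is harmonic for $1<|x|<\ell$, Green's formula shows that
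\begin{equation}\label{eq:green}
\int\nabla f\cdot\nabla h\,dx=\gamma\int h\,d\sigma\qquad\text{for Lipschitz $h$ vanishing on $\{|x|\le1\}$}.
\end{equation}

At large distances we use Bogoliubov's structure factor $S$ at the density $\bar\rho$. For $k\in\bR^3$ let
\begin{equation}\label{eq:S}
S(k)=\frac{|k|}{\sqrt{k^2+m^2}},\qquad\wh Y(k)=\frac{1-S(k)}{2\bar\rho}=\frac{8\pi S(k)^2}{k^2(1+S(k))}.
\end{equation}
We define functions $\omega$ and $w_1,\dots,w_N$ on $\Lambda$ by $\wh\omega(0)=0$ and
\begin{equation}\label{eq:w}
\wh\omega(k)=\wh\sigma(k)\wh Y(k)\quad(k\ne0),\qquad\wh w_n=-\frac{\wh\omega}{1-2t_n\wh\omega},\qquad t_n=\frac{n-1}V .
\end{equation}
In particular $w_1=-\omega$. Since $|\wh\omega|\le1/(2\bar\rho)$ and $t_n<\rho$, the denominator in \eqref{eq:w} lies in $[1/K,2]$. This is the reason for using $\bar\rho$ rather than $\rho$. Thus
\begin{equation}\label{eq:compare}
|\wh w_n|\le2K|\wh w_i|\qquad\text{for all }i,n .
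\end{equation}
The other properties of the kernels that we need are listed in the next lemma, which is proved in Appendix \ref{app}.

\begin{lemma}\label{lm:w}
The functions $w_n$ are real, even and Lipschitz, and they have mean zero. They satisfy
\begin{gather}
\frac1V\sum_{n=1}^N\|w_n\|_1\le\log K,\qquad\rho\|w_n\|_1\le K,\label{eq:L1}\\
\|w_n\|_\infty\lesssim\ell^{-1},\qquad\rho\|w_n\|_2^2\lesssim\ell^{-2},\qquad\|\nabla w_n\|_2^2\lesssim\ell^{-1},\qquad\|w_n+\omega\|_\infty\lesssim\ell^{-2},\label{eq:norms}
\end{gather}
and $\Delta w_n$ is a signed measure with total variation $O(1)$. On $B_\ell$ we have
\begin{equation}\label{eq:ball}
|\nabla w_n|\lesssim\ell^{-4},\qquad\omega=\frac1\ell-\frac{8m}{3\pi}+O(\ell^{-4}).
\end{equation}
\end{lemma}

For $0\le n<N$ and $x_1,\dots,x_n\in\Lambda$, consider the following functions of $x\in\Lambda$:
\[
J_n(x)=\prod_{j\le n}f(x-x_j),\qquad\phi_n(x)=\sum_{j\le n}w_n(x-x_j),\qquad G_n=\min\big\{\tfrac32,\max\{\tfrac12,1+\phi_n\}\big\},
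\]
with $J_0=1$ and $\phi_0=0$. We put
\[
F_n=J_nG_n,\qquad Z_n=\av{F_n^2},\qquad q_n=F_n^2/Z_n ,
\]
and we define the trial state by
\begin{equation}\label{eq:trial}
\Psi(x_1,\dots,x_N)=\prod_{n=0}^{N-1}\varphi_n(x_{n+1}),\qquad\varphi_n=\frac{F_n}{\|F_n\|_2}=\sqrt{q_n/V}.
\end{equation}
Note that
\begin{equation}\label{eq:J}
0\le1-J_n(x)^2\le\sum_{j\le n}\chi(x-x_j),\qquad\av{1-J_n^2}\le\rho\|\chi\|_1\le C\ell^{-3}.
\end{equation}
Hence, for every configuration,
\begin{equation}\label{eq:q}
Z_n\ge1/8,\qquad0\le q_n\le18 .
\end{equation}
It follows that $\Psi$ is Lipschitz. It satisfies the hard-core condition, and integrating out $x_N,x_{N-1},\dots$ in turn shows that $\Psi^2$ is a probability density.

From now on we regard $x_1,\dots,x_N$ as random points with this density. We write $\bE$ for the expectation and $\cF_n$ for the $\sigma$-algebra generated by $x_1,\dots,x_n$. Given $\cF_n$, the point $x_{n+1}$ has density $q_n/V$. By \eqref{eq:q} and successive conditioning,
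\begin{equation}\label{eq:dom}
\text{the joint density of any $p$ of the points is at most }(18/V)^p .
\end{equation}

\begin{lemma}\label{lm:chain}
We have $E_N^{\rm hs}\le\sum_{n=1}^{N-1}\cE_n$, where
\[
\cE_n=\bE\Big[\frac1{VZ_n}\int_\Lambda\Big(|\nabla_xF_n|^2+\sum_{j\le n}|\nabla_{x_j}F_n|^2\Big)dx\Big].
\]
\end{lemma}

\begin{proof}
Let $\Psi_n$ be the product of the first $n$ factors in \eqref{eq:trial}, so that $\Psi_1$ is constant and $\Psi_{n+1}=\Psi_n\varphi_n$. Let $\partial$ be the derivative in one coordinate of $x_1,\dots,x_n$ or $x=x_{n+1}$. Since $\int\varphi_n^2\,dx=1$, we have $\int\varphi_n\partial\varphi_n\,dx=0$, and therefore
\[
\int|\partial\Psi_{n+1}|^2dx=|\partial\Psi_n|^2+\Psi_n^2\,\|\partial\varphi_n\|_2^2 .
\]
Moreover, $\partial\varphi_n$ is the projection of $\partial F_n/\|F_n\|_2$ onto the orthogonal complement of $\varphi_n$ in $L^2(\Lambda)$. Thus $\|\partial\varphi_n\|_2^2\le\|\partial F_n\|_2^2/(VZ_n)$. Summing over the coordinates and integrating, we get $\|\nabla\Psi_{n+1}\|_2^2\le\|\nabla\Psi_n\|_2^2+\cE_n$.

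Finally, let $\Psi_\pi$ denote $\Psi$ with its arguments permuted by $\pi$. The function $\psi=(\frac1{N!}\sum_\pi\Psi_\pi^2)^{1/2}$ is symmetric and normalized, and it satisfies the hard-core condition. By Cauchy-Schwarz, $|\nabla\psi|^2\le\frac1{N!}\sum_\pi|\nabla\Psi_\pi|^2$, so its energy is at most that of $\Psi$.
\end{proof}

To evaluate $\cE_n$ we need the mean values of $\phi_n$ and $G_n^2$, as seen from one of the particles that are already present.

\begin{proposition}\label{prop:corr}
For $1\le n<N$ and $y\in\Lambda$, we have $\bE Z_n^{-1}=1+O(\ell^{-2})$ and
\begin{align}
\frac1n\sum_{j\le n}\bE\big[Z_n^{-1}\phi_n(x_j+y)\big]&=-\omega(y)+O(\ell^{-3}),\label{eq:corr1}\\
\frac1n\sum_{j\le n}\bE\big[Z_n^{-1}G_n(x_j+y)^2\big]&=(1-\omega(y))^2+O(\ell^{-3}).\label{eq:corr2}
\end{align}
\end{proposition}

These identities lead to the following bound on the cost of adding one particle.

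\begin{proposition}\label{prop:energy}
For $1\le n<N$,
\[
\cE_n\le\frac nV\Big[\int\nabla w_n\cdot\nabla(w_n-\omega)\,dx+8\pi\Big(1-\frac1\ell\Big)+\frac{128}3m+O(\ell^{-3})\Big].
\]
\end{proposition}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Write $u=\wh\sigma\wh Y$. By Parseval's identity and \eqref{eq:w},
\[
\int\nabla w_n\cdot\nabla(w_n-\omega)\,dx=\frac1V\sum_{k\in\Lambda^*}k^2u(k)^2\Big[\frac1{(1-2t_nu(k))^2}+\frac1{1-2t_nu(k)}\Big].
\]
For fixed $\rho$ and $K$, the summand is continuous in $(t_n,k)\in[0,\rho]\times\bR^3$ and decays at least like $|k|^{-4}$. Hence the sums over $n$ and $k$ converge to integrals as $L\to\infty$. The integral over the density $t$ is explicit, because
\[
\frac t{(1-2tu)^2}+\frac t{1-2tu}=\frac d{dt}\,\frac{t^2}{1-2tu}.
\]
Lemma \ref{lm:chain} and Proposition \ref{prop:energy} therefore give
\begin{equation}\label{eq:e1}
\frac{e(\rho)}{\rho^2}\le I+4\pi\Big(1-\frac1\ell\Big)+\frac{64}3m+O(\ell^{-3}),\qquad I=\int_{\bR^3}\frac{k^2u^2}{1-2\rho u}\,\frac{dk}{(2\pi)^3}.
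\end{equation}
We have $1-2\rho u\ge1-2\bar\rho\wh Y=S$. Using \eqref{eq:S} and polar coordinates, we find
\[
I\le8\int_0^\infty\wh\sigma^2(1-g)\,d|k|,\qquad\text{where}\quad g=1-\frac{4S^3}{(1+S)^2}.
\]
Here $8\int_0^\infty\wh\sigma^2\,d|k|=4\pi/\ell$. Since $0\le g\le C(1-S)\le Cm^2/k^2$, we also have $\int_0^\infty(1-\wh\sigma^2)g\,d|k|\le Cm^2\ell\le C\ell^{-4}$. Finally, the substitution $|k|=m\sinh s$ gives $S=\tanh s$ and
\[
\int_0^\infty g\,d|k|=m\int_0^\infty\big(\cosh s-4e^{-2s}\sinh^3s\big)ds=m\int_0^\infty\Big(2e^{-s}-\frac32e^{-3s}+\frac12e^{-5s}\Big)ds=\frac85m .
\]
Thus $I\le4\pi/\ell-\frac{64}5m+C\ell^{-4}$. The terms $4\pi/\ell$ cancel in \eqref{eq:e1}, and $\frac{64}3-\frac{64}5=\frac{128}{15}$. Since $m\le4\sqrt{\pi\rho}\,(1+1/K)$ and $\ell^{-3}=\rho^{3/5}$, there is a numerical constant $C_0$ with
\[
e(\rho)\le4\pi\rho^2\Big[1+\frac{128}{15\sqrt\pi}\rho^{1/2}+C_0K^{-1}\rho^{1/2}+C_0K^{C_0}\rho^{3/5}\Big].
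\]
We choose $K=\rho^{-\delta}$ with $\delta=1/(10C_0+10)$. Then $K\ge2$ for small $\rho$, and both error terms equal $C_0\rho^{1/2+\delta}$. This proves \eqref{eq:main}. \qed

\section{Correlations in the trial state}\label{sec:apri}

This section contains the proof of Proposition \ref{prop:corr}. We measure the deviation of $q_n$ from its linear approximation by
\[
r_n=q_n-1-2\phi_n .
\]
The definition \eqref{eq:w} implies $w_i-w_{i-1}=-\frac2Vw_i*w_{i-1}$ for $i\ge2$. Hence, for all $i\ge1$,
\[
\phi_i-\phi_{i-1}=w_i(\cdot-x_i)-\frac2Vw_i*\phi_{i-1}.
\]
We substitute $2\phi_{i-1}=q_{i-1}-1-r_{i-1}$, use $w_i*1=0$ and sum over $i$. The result is $\phi_n=M_n+b_n$, with
\begin{equation}\label{eq:doob}
M_n=\sum_{i=1}^n\xi_i,\qquad\xi_i=w_i(\cdot-x_i)-\frac1Vw_i*q_{i-1},\qquad b_n=\frac1V\sum_{i=1}^nw_i*r_{i-1}.
\end{equation}
All these functions have mean zero on $\Lambda$. If $z$ is an $\cF_{i-1}$-measurable point, then
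\begin{equation}\label{eq:mart}
\bE[\xi_i(z)\,|\,\cF_{i-1}]=0,\qquad\bE[\xi_i(z)^2\,|\,\cF_{i-1}]=\frac1V(w_i^2*q_{i-1})(z)-\Big(\frac1V(w_i*q_{i-1})(z)\Big)^2 .
\end{equation}

Next we isolate the nonlinear part of $G_n^2$. Write $G_n^2=1+2\phi_n+\Gamma(\phi_n)$, where $\Gamma$ is the continuous function with $\Gamma(s)=s^2$ for $|s|\le1/2$ and $\Gamma'(s)=-2$ for $|s|>1/2$. Since $|\Gamma'(s)|\le4\min\{1,|s|\}$ and $|\Gamma(s)-s^2|\le C|s|^3$, we have, for real $M$ and $b$,
\begin{equation}\label{eq:Gamma}
|\Gamma(M+b)|\le C(M^2+|b|),\qquad|\Gamma(M+b)-M^2|\le C(|M|^3+|M||b|+b^2).
\end{equation}
From $\av{\phi_n}=0$, \eqref{eq:J} and $F_n^2=Z_nq_n$, we obtain
\begin{align}
Z_n&=1+\av{\Gamma(\phi_n)}+O(\ell^{-3}),\label{eq:Z}\\
r_n&=\Gamma(\phi_n)-(1-J_n^2)G_n^2+(1-Z_n)q_n .\label{eq:r}
\end{align}

Fix an index $1\le j\le N$. For a random function $h$ on $\Lambda$, we consider its moments as seen from $x_j$,
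\[
[h]_p(y)=\big(\bE|h(x_j+y)|^p\big)^{1/p}.
\]
They also control spatial averages, because $\bE\av{|h|^p}=\av{[h]_p^p}$.

\begin{lemma}\label{lm:apriori}
For all $1\le j\le N$ and $0\le n<N$, pointwise on $\Lambda$,
\[
[M_n]_4\lesssim\ell^{-1},\qquad[b_n]_2\lesssim\ell^{-2},\qquad[r_n]_2\lesssim\chi+\ell^{-2}.
\]
Moreover, $\bE(Z_n-1)^2\lesssim\ell^{-4}$.
\end{lemma}

\begin{proof}
We begin with $M_n$. By \eqref{eq:norms}, \eqref{eq:q} and \eqref{eq:mart}, there is a number $A\lesssim\ell^{-1}$ such that $|\xi_i|\le A$ and $\bE[\xi_i(z)^2|\cF_{i-1}]\le A^2/N$ for every $i$ and every $\cF_{i-1}$-measurable $z$. Since $e^s\le1+s+s^2$ for $|s|\le1$, it follows that $\bE[e^{\pm\xi_i(z)/A}|\cF_{i-1}]\le1+1/N$. So, if $z$ is $\cF_p$-measurable, the sum $X=\sum_{p<i\le n}\xi_i(z)$ satisfies
\begin{equation}\label{eq:X}
\bE e^{\pm X/A}\le e,\qquad\text{and hence}\qquad\bE X^4\le CA^4 .
\end{equation}
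With $p=0$, this gives $\bE\av{M_n^4}\le CA^4$. For $n<j$, the function $M_n$ is $\cF_{j-1}$-measurable, and \eqref{eq:q} yields $[M_n]_4^4\le18\,\bE\av{M_n^4}\le CA^4$. For $n\ge j$, we write $M_n=M_{j-1}+\xi_j+\sum_{j<i\le n}\xi_i$, and we apply \eqref{eq:X} with $p=j$ and $z=x_j+y$ to the last sum. This proves the first bound.

Now let $\beta_n=\sup_y[b_n]_2(y)$, which is finite. The first inequality in \eqref{eq:Gamma} gives $[\Gamma(\phi_n)]_2\le C\beta_n+O(\ell^{-2})$. By \eqref{eq:Z} and Jensen's inequality, also
\begin{equation}\label{eq:Z2}
\big(\bE(Z_n-1)^2\big)^{1/2}\le C\beta_n+O(\ell^{-2}).
\end{equation}
By \eqref{eq:dom} and \eqref{eq:f},
\[
\bE\Big(\sum_{i\ne j}\chi(x_j+y-x_i)\Big)^2\le C\big(\rho\|\chi\|_2^2+\rho^2\|\chi\|_1^2\big)\le C\ell^{-4},
\]
so \eqref{eq:J} implies $[1-J_n^2]_2\le\chi+C\ell^{-2}$. Inserting these three bounds in \eqref{eq:r}, we find
\begin{equation}\label{eq:r2}
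[r_n]_2\le C\chi+C\beta_n+O(\ell^{-2}).
\end{equation}
On the other hand, Minkowski's inequality applied to \eqref{eq:doob} gives
\[
[b_n]_2\le\frac1V\sum_{i=1}^n|w_i|*[r_{i-1}]_2 .
\]
We insert \eqref{eq:r2}. The term $C\chi$ contributes at most $C\rho\max_i\|w_i\|_\infty\|\chi\|_1\lesssim\ell^{-4}$. With \eqref{eq:L1}, we obtain
\[
\beta_n\le O(\ell^{-2})+C\sum_{i=1}^n\frac{\|w_i\|_1}V\,\beta_{i-1},
\]
where $C$ does not depend on $K$. The discrete Gronwall lemma and \eqref{eq:L1} now give $\beta_n\le O(\ell^{-2})\,e^{C\log K}\lesssim\ell^{-2}$. The last two claims follow from \eqref{eq:r2} and \eqref{eq:Z2}.
\end{proof}

Since $\av{\chi^2}\le C\ell/V\le C\ell^{-4}$, the lemma implies
\begin{equation}\label{eq:cons}
[\phi_n]_2\lesssim\ell^{-1},\qquad[q_n-1]_2\lesssim\chi+\ell^{-1},\qquad\bE\av{r_n^2}\lesssim\ell^{-4},\qquad\bE\av{(q_n-1)^2}\lesssim\ell^{-2}.
\end{equation}
We use these bounds to compute the first two moments of the field near a particle.

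\begin{lemma}\label{lm:first}
For $1\le n<N$ and $y\in\Lambda$,
\[
\frac1n\sum_{j\le n}\bE\,\phi_n(x_j+y)=-\omega(y)+O(\ell^{-3}).
\]
\end{lemma}

\begin{proof}
For $k\ne0$, let $\nu_n=\sum_{j\le n}e^{-\mathrm{i}k\cdot x_j}$ and $s_n=\bE|\nu_n|^2$. Then $\wh\phi_n=\wh w_n\nu_n$, and
\[
\bE\big[e^{-\mathrm{i}k\cdot x_{n+1}}\,\big|\,\cF_n\big]=\frac{\wh q_n}V=\frac{2\wh w_n\nu_n+\wh r_n}V .
\]
Therefore $s_1=1$ and
\[
s_{n+1}=\Big(1+\frac{4\wh w_n}V\Big)s_n+1+\frac2V\,\mathrm{Re}\,\bE\big[\overline{\nu_n}\,\wh r_n\big].
\]
The sequence $s_n^0=n(1-2t_n\wh\omega)$ satisfies $s_1^0=1$, $\wh w_ns_n^0=-n\wh\omega$ and $s_{n+1}^0-s_n^0=1-4n\wh\omega/V$. So it solves the same recursion without the last term. By \eqref{eq:L1}, $\prod_i(1+4|\wh w_i|/V)\le K^4$. Together with \eqref{eq:compare}, this gives
\[
|\wh w_n|\,|s_n-s_n^0|\lesssim\frac1V\sum_{i<n}\bE\,|\wh\phi_i|\,|\wh r_i| .
\]
The continuous function $y\mapsto\omega(y)+\frac1n\sum_{j\le n}\bE\phi_n(x_j+y)$ has mean zero, and its other Fourier coefficients are $\wh w_n(s_n-s_n^0)/n$. By Cauchy-Schwarz, Parseval's identity and \eqref{eq:cons}, its absolute value is at most
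\[
\frac1{nV}\sum_{k\ne0}|\wh w_n|\,|s_n-s_n^0|\lesssim\frac1n\sum_{i<n}\big(\bE\av{\phi_i^2}\big)^{1/2}\big(\bE\av{r_i^2}\big)^{1/2}\lesssim\ell^{-3}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:second}
For $1\le j\le n<N$ and $y\in\Lambda$,
\[
\bE\,M_n(x_j+y)^2=\bE\av{M_n^2}+\omega(y)^2+O(\ell^{-3}).
\]
\end{lemma}

\begin{proof}
The point $z=x_j+y$ is $\cF_j$-measurable. By \eqref{eq:mart},
\begin{equation}\label{eq:orth}
\bE M_n(z)^2=\bE\big(M_{j-1}(z)+\xi_j(z)\big)^2+\sum_{j<i\le n}\bE\,\xi_i(z)^2 .
\end{equation}
From \eqref{eq:L1} and \eqref{eq:q} we have $|w_i*q_{i-1}|/V\lesssim1/N$, and $1/N\le\ell^{-3}$ for large $L$. In particular, $\xi_j(z)=w_j(y)+O(1/N)=-\omega(y)+O(\ell^{-2})$.

Set $H(x)=M_{j-1}(x+y)-\omega(y)$. Then $\bE\av{H^4}\lesssim\ell^{-4}$, by Lemma \ref{lm:apriori} and \eqref{eq:norms}. Conditioning on $\cF_{j-1}$, and then using Cauchy-Schwarz and \eqref{eq:cons}, we see that the first term in \eqref{eq:orth} equals
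\[
\bE\av{H^2q_{j-1}}+O(\ell^{-3})=\bE\av{H^2}+O(\ell^{-3})=\bE\av{M_{j-1}^2}+\omega(y)^2+O(\ell^{-3}).
\]
In the last step we used $\av{M_{j-1}}=0$.

For $i>j$, \eqref{eq:mart} gives
\[
\bE\,\xi_i(z)^2=\frac1V\int w_i(y-y')^2\,\bE\,q_{i-1}(x_j+y')\,dy'+O(N^{-2}).
\]
By \eqref{eq:cons} and \eqref{eq:norms}, replacing $q_{i-1}$ by $1$ produces an error
\[
\lesssim\frac\rho N\Big(\|w_i\|_\infty^2\|\chi\|_1+\ell^{-1}\|w_i\|_2^2\Big)\lesssim\frac{\ell^{-3}}N .
\]
Altogether, $\bE M_n(x_j+y)^2=c+\omega(y)^2+O(\ell^{-3})$, where $c=\bE\av{M_{j-1}^2}+V^{-1}\sum_{j<i\le n}\|w_i\|_2^2$ does not depend on $y$. Averaging over $y$ and using $\av{\omega^2}\lesssim1/N$, we get $c=\bE\av{M_n^2}+O(\ell^{-3})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:corr}]
By \eqref{eq:q} and Lemma \ref{lm:apriori}, $\bE(Z_n^{-1}-1)^2\lesssim\ell^{-4}$. This proves the claim on $\bE Z_n^{-1}$. Since $[\phi_n]_2\lesssim\ell^{-1}$, it also shows that \eqref{eq:corr1} follows from Lemma \ref{lm:first}, by Cauchy-Schwarz. To prove \eqref{eq:corr2}, we write
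\[
Z_n^{-1}G_n^2=1+(G_n^2-Z_n)+(G_n^2-Z_n)(Z_n^{-1}-1)
\]
and evaluate at $x_j+y$. Since $|G_n^2-1|\le C|\phi_n|$, we have $[G_n^2-Z_n]_2\lesssim\ell^{-1}$, so the last term has expectation $O(\ell^{-3})$. By \eqref{eq:Z},
\[
G_n^2-Z_n=2\phi_n+\Gamma(\phi_n)-\av{\Gamma(\phi_n)}+O(\ell^{-3}).
\]
The second inequality in \eqref{eq:Gamma} and Lemma \ref{lm:apriori} give $[\Gamma(\phi_n)-M_n^2]_1\lesssim\ell^{-3}$. Hence, by Lemma \ref{lm:second},
\[
\bE\big[Z_n^{-1}G_n(x_j+y)^2\big]=1+2\,\bE\phi_n(x_j+y)+\omega(y)^2+O(\ell^{-3}).
\]
It remains to average over $j\le n$ and to apply Lemma \ref{lm:first}.
\end{proof}

\section{Computation of the energy}\label{sec:energy}

We now prove Proposition \ref{prop:energy}. We fix $n$ and drop it from $F_n,J_n,G_n,\phi_n$. Let $f_j=f(\cdot-x_j)$ and $J^{(j)}=\prod_{i\le n,\,i\ne j}f_i$.

For the derivative in $x$, we start from the identity $|\nabla F|^2=J^2|\nabla G|^2+\nabla J\cdot\nabla(JG^2)$. Since $\nabla J=\sum_jJ^{(j)}\nabla f_j$, it can be written as
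\[
|\nabla F|^2=J^2|\nabla G|^2+\sum_{j\le n}\nabla f_j\cdot\nabla\big(J^{(j)}JG^2\big)-JG^2\sum_{j\le n}\nabla f_j\cdot\nabla J^{(j)} .
\]
We have $J^2|\nabla G|^2\le|\nabla\phi|^2$. The function $J^{(j)}JG^2$ is at most $G^2$ and vanishes for $|x-x_j|\le1$, so \eqref{eq:green} applies to it. We obtain
\begin{equation}\label{eq:kin1}
\int|\nabla_xF|^2\le\int|\nabla\phi|^2+\gamma\sum_{j\le n}\int G(x_j+y)^2\,\sigma(dy)+C\sum_{\substack{i,j\le n\\i\ne j}}\int|\nabla f_i||\nabla f_j| .
\end{equation}
For the derivative in $x_j$, we use $|\nabla_{x_j}F|\le G|\nabla f_j|+|\nabla w_n(\cdot-x_j)|$. After squaring and integrating, the mixed term is at most $3\|\nabla f\|_1\sup_{B_\ell}|\nabla w_n|\lesssim\ell^{-3}$, by \eqref{eq:f} and \eqref{eq:ball}. Thus
\begin{equation}\label{eq:kin2}
\int|\nabla_{x_j}F|^2\le\|\nabla w_n\|_2^2+\int G(x_j+y)^2|\nabla f(y)|^2dy+O(\ell^{-3}).
\end{equation}

We add \eqref{eq:kin1} to the sum of \eqref{eq:kin2} over $j\le n$, multiply by $Z_n^{-1}\le8$, and take the expectation. This gives an upper bound for $V\cE_n$. Apart from the error $O(n\ell^{-3})$ coming from \eqref{eq:kin2}, there are four contributions.

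First, by \eqref{eq:dom} and \eqref{eq:f}, the last term in \eqref{eq:kin1} contributes at most
\[
Cn^2\|\nabla f\|_1^2/V\le Cn\rho\ell^2=Cn\ell^{-3}.
\]

Second, integration by parts gives $\int|\nabla\phi|^2=-\sum_{j\le n}\int\phi(x_j+y)\,\Delta w_n(dy)$. The measure $\Delta w_n$ has total variation $O(1)$, so \eqref{eq:corr1} yields
\[
\bE\Big[Z_n^{-1}\int|\nabla\phi|^2\Big]=n\Big[\int\omega(y)\,\Delta w_n(dy)+O(\ell^{-3})\Big]=n\Big[-\int\nabla w_n\cdot\nabla\omega\,dx+O(\ell^{-3})\Big].
\]

Third, since $\bE Z_n^{-1}=1+O(\ell^{-2})$ and $\|\nabla w_n\|_2^2\lesssim\ell^{-1}$, the first term in \eqref{eq:kin2} contributes $n\big[\|\nabla w_n\|_2^2+O(\ell^{-3})\big]$.

Fourth, the two terms containing $G^2$ are integrals against the measures $\gamma\sigma(dy)$ and $|\nabla f(y)|^2dy$. Each of them has mass $\gamma$ and is supported in $B_\ell$. By \eqref{eq:corr2} and \eqref{eq:ball}, and because $m^2\le C\ell^{-5}$, together they contribute
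\[
n\Big[2\gamma\Big(1-\frac1\ell+\frac{8m}{3\pi}\Big)^2+O(\ell^{-3})\Big]=n\Big[8\pi\Big(1-\frac1\ell\Big)+\frac{128}3m+O(\ell^{-3})\Big].
\]
Adding the four contributions proves Proposition \ref{prop:energy}. \qed

\appendix

\section{Proof of Lemma \ref{lm:w}}\label{app}

The function $\wh Y$ in \eqref{eq:S} is the Fourier transform on $\bR^3$ of
\begin{equation}\label{eq:Y}
Y(x)=\frac4\pi\int_0^{\pi/2}\frac{e^{-m|x|\sin\theta}}{|x|}\,\sin^2\theta\,d\theta .
\end{equation}
Indeed, the Yukawa potential $Y_\mu=e^{-\mu|x|}/|x|$ has Fourier transform $4\pi/(k^2+\mu^2)$, and $\frac2\pi\int_0^{\pi/2}k^2(k^2+m^2\sin^2\theta)^{-1}d\theta=S(k)$. The weight $\frac4\pi\sin^2\theta\,d\theta$ is a probability measure, so $Y$ is an average of Yukawa potentials with $\mu\le m$. We read off the following facts.
\begin{itemize}
\item We have $0\le Y\le1/|x|$ and $\|Y\|_1=\wh Y(0)=1/(2\bar\rho)$. From $\|Y_\mu\|_2^2=2\pi/\mu$ and Minkowski's inequality, $\|Y\|_2^2\le C/m$.
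\item Since $\Delta Y_\mu=\mu^2Y_\mu-4\pi\delta_0$, the measure $\Delta Y$ has total variation at most $8\pi$.
\item Since $Y_\mu-1/|x|=-\mu\int_0^1e^{-s\mu|x|}ds$, the function $Y-1/|x|$ is Lipschitz with constant $m^2/2$. Its value at the origin is $-\frac{4m}\pi\int_0^{\pi/2}\sin^3\theta\,d\theta=-\frac{8m}{3\pi}$.
\item For fixed $m$, both $Y$ and $\nabla Y$ decay at least like $|x|^{-4}$.
\end{itemize}
By Newton's theorem, $\sigma*|x|^{-1}=1/\max\{|x|,\ell\}$. Hence $\sigma*Y$ is Lipschitz, takes values in $[0,1/\ell]$, and satisfies on $B_\ell$
\[
|\nabla(\sigma*Y)|\le\frac{m^2}2,\qquad\Big|\sigma*Y-\frac1\ell+\frac{8m}{3\pi}\Big|\le m^2\ell .
\]
From $\wh Y\le4\pi/k^2$ we also get $\|\nabla(\sigma*Y)\|_2^2\le8\int_0^\infty\wh\sigma^2\,d|k|=4\pi/\ell$.

Let $\omega_+\ge0$ be the periodization of $\sigma*Y$. Then $\|\omega_+\|_1=1/(2\bar\rho)$ and $\omega=\omega_+-\av{\omega_+}$, and $\Delta\omega$ has total variation at most $8\pi$. By the decay of $Y$, the difference $\omega-\sigma*Y$ and its gradient are bounded on $[-L/2,L/2]^3$ by $L^{-3}$ times a constant depending on $\rho$ and $K$. For large $L$, it follows that $\omega$ satisfies the second estimate in \eqref{eq:ball}, and that
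\begin{equation}\label{eq:omega}
\|\omega\|_\infty\le C\ell^{-1},\qquad\|\omega\|_2^2\le C\ell^{5/2},\qquad\|\nabla\omega\|_2^2\le C\ell^{-1},\qquad\sup_{B_\ell}|\nabla\omega|\le C\ell^{-5}.
\end{equation}

Expanding \eqref{eq:w} in a geometric series, we see that $-w_n$ is the nonnegative function $\sum_{p\ge0}(2t_n)^p\,\omega_+^{*(p+1)}$ minus its mean. Therefore $\|w_n\|_1\le1/(\bar\rho-t_n)$. This gives \eqref{eq:L1}, because $\bar\rho-\rho=\bar\rho/K$ and $\int_0^\rho dt/(\bar\rho-t)=\log K$.

In position space, \eqref{eq:w} is the Ornstein-Zernike equation
\[
w_n=-\omega+2t_n\,\omega*w_n .
\]
By Young's inequality and $\rho\|w_n\|_1\le K$, the quantities $\|w_n\|_\infty$, $\|w_n\|_2$, $\|\nabla w_n\|_2$, $\|\nabla w_n\|_\infty$ and the total variation of $\Delta w_n$ are at most $1+2K$ times the corresponding quantities for $\omega$. Finally, Cauchy-Schwarz and \eqref{eq:omega} give
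\[
\|w_n+\omega\|_\infty\le2\rho\|\omega\|_2\|w_n\|_2\lesssim\ell^{-5/2},\qquad\|\nabla(w_n+\omega)\|_\infty\le2\rho\|\nabla\omega\|_2\|w_n\|_2\lesssim\ell^{-17/4}.
\]
Together with \eqref{eq:omega}, these bounds imply \eqref{eq:norms} and the first estimate in \eqref{eq:ball}. \qed

\begin{thebibliography}{99}

\bibitem{BBCOS} G. Basti, M. Brooks, S. Cenatiempo, A. Olgiati, B. Schlein. The Lee-Huang-Yang energy for a dilute gas of hard spheres: an upper bound. arXiv:2603.13084.

\bibitem{BBCOS2} G. Basti, M. Brooks, S. Cenatiempo, A. Olgiati, B. Schlein. Lee-Huang-Yang energy for dilute Bose gases: an upper bound for general potentials. arXiv:2609.25314.

\bibitem{BCGOPS} G. Basti, S. Cenatiempo, A. Giuliani, A. Olgiati, G. Pasqualetti, B. Schlein. Upper bound for the ground state energy of a dilute Bose gas of hard spheres. \emph{Arch. Ration. Mech. Anal.} \textbf{248} (2024), 100.

\bibitem{BCOPS} G. Basti, S. Cenatiempo, A. Olgiati, G. Pasqualetti, B. Schlein. A second order upper bound for the ground state energy of a hard-sphere gas in the Gross-Pitaevskii regime. \emph{Comm. Math. Phys.} \textbf{399} (2023), 1--55.

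\bibitem{BCS} G. Basti, S. Cenatiempo, B. Schlein. A new second-order upper bound for the ground state energy of dilute Bose gases. \emph{Forum Math. Sigma} \textbf{9} (2021), e74.

\bibitem{Bog} N. N. Bogoliubov. On the theory of superfluidity. \emph{J. Phys. (USSR)} \textbf{11} (1947), 23--32.

\bibitem{BOS} M. Brooks, J. Oldenburg, D. Saint Aubin. A note on the construction of trial states for the dilute Bose gas. arXiv:2605.06844.

\bibitem{BOSS} M. Brooks, J. Oldenburg, D. Saint Aubin, B. Schlein. Third order upper bound for the ground state energy of the dilute Bose gas. arXiv:2506.04153.

\bibitem{DN} R. W. R. Darling, J. R. Norris. Differential equation approximations for Markov chains. \emph{Probab. Surv.} \textbf{5} (2008), 37--79.

\bibitem{Dy} F. J. Dyson. Ground-state energy of a hard-sphere gas. \emph{Phys. Rev.} \textbf{106} (1957), 20--26.

\bibitem{Fe} E. Feenberg. \emph{Theory of Quantum Fluids}. Academic Press, 1969.

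\bibitem{FGJMO} S. Fournais, T. Girardot, L. Junge, L. Morin, M. Olivieri. The ground state energy of a two-dimensional Bose gas. \emph{Comm. Math. Phys.} \textbf{405} (2024), 59.

\bibitem{FS1} S. Fournais, J. P. Solovej. The energy of dilute Bose gases. \emph{Ann. of Math.} \textbf{192} (2020), 893--976.

\bibitem{FS2} S. Fournais, J. P. Solovej. The energy of dilute Bose gases II: the general case. \emph{Invent. Math.} \textbf{232} (2023), 863--994.

\bibitem{Hu} G. Hunter. Conditional probability amplitudes in wave mechanics. \emph{Int. J. Quantum Chem.} \textbf{9} (1975), 237--242.

\bibitem{J} R. Jastrow. Many-body problem with strong forces. \emph{Phys. Rev.} \textbf{98} (1955), 1479--1484.

\bibitem{LHY} T. D. Lee, K. Huang, C. N. Yang. Eigenvalues and eigenfunctions of a Bose system of hard spheres and its low-temperature properties. \emph{Phys. Rev.} \textbf{106} (1957), 1135--1145.

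\bibitem{LY} E. H. Lieb, J. Yngvason. Ground state energy of the low density Bose gas. \emph{Phys. Rev. Lett.} \textbf{80} (1998), 2504--2507.

\bibitem{OZ} L. S. Ornstein, F. Zernike. Accidental deviations of density and opalescence at the critical point of a single substance. \emph{Proc. Acad. Sci. Amsterdam} \textbf{17} (1914), 793--806.

\bibitem{R} D. Ruelle. \emph{Statistical Mechanics: Rigorous Results}. W. A. Benjamin, 1969.

\bibitem{SLWCS} O. Sharir, Y. Levine, N. Wies, G. Carleo, A. Shashua. Deep autoregressive models for the efficient variational simulation of many-body quantum systems. \emph{Phys. Rev. Lett.} \textbf{124} (2020), 020503.

\bibitem{YY} H.-T. Yau, J. Yin. The second order upper bound for the ground energy of a Bose gas. \emph{J. Stat. Phys.} \textbf{136} (2009), 453--503.

\bibitem{Z} R. Zamir. A proof of the Fisher information inequality via a data processing argument. \emph{IEEE Trans. Inform. Theory} \textbf{44} (1998), 1246--1250.

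\end{thebibliography}

\end{document}
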